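\documentclass[a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumitem}

\newcommand{\norm}[1]{\lVert #1 \rVert}
\newcommand{\abs}[1]{\lvert #1 \rvert}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\cp}{\mathcal{P}}
\newcommand{\cx}{\mathcal{X}}
\newcommand{\dx}{\,\mathrm{d}x}
\newcommand{\dy}{\,\mathrm{d}y}
\DeclareMathOperator{\spec}{spec}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Critical exponents for complete sets of characters]{Critical exponents for complete sets of characters in $L^p$ in the range $0\le p<1$}
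\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Spectral subspaces, completeness, trigonometric and Walsh systems, quasi-Banach spaces, multiplicative completion}
\subjclass[2020]{42A65, 43A46, 42C10, 46A16}

\begin{abstract}
Let $G$ be an infinite compact metrizable abelian group, and let $\Lambda$ be a set of characters of $G$. For $p<1$, the span of $\Lambda$ can be dense in $L^p(G)$ even though most characters are missing from $\Lambda$. We determine all the possible ranges of exponents for which this happens: every interval $[0,\alpha)$ or $[0,\alpha]$ contained in $[0,1)$ occurs, and it occurs for a symmetric set. This applies in particular to subsystems of the trigonometric system and of the Walsh system. Outside the prescribed range, our sets are minimal, their closed span contains no further character, and they satisfy a Littlewood--Paley inequality.

Aleksandrov constructed an open set $\Omega\subseteq\R^d$ such that the functions with spectrum in $\Omega$ are dense in $L^p(\R^d)$ for small $p$ but not for all $p<1$. Our theorem shows that the exponent at which density is lost can be prescribed, together with the behavior at that exponent. It also yields every critical exponent for the multiplicative completion of sets of characters in $L^2$.
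\end{abstract}

\maketitle
\tableofcontents

\section*{Notation}
\noindent
\begin{tabular}{c p{0.78\textwidth}}
$G$, $\Gamma$ & An infinite compact metrizable abelian group, and its countable dual group.\\
$\widehat K$ & The dual of a compact abelian group $K$, written additively.\\
$e_\gamma$ & The character $\gamma$ viewed as a function, so that $e_{\gamma+\gamma'}=e_\gamma e_{\gamma'}$.\\
$\spec f$ & The set of all $\gamma$ with $\widehat f(\gamma)\neq0$.\\
$\cp_E$ & The trigonometric polynomials $f$ with $\spec f\subseteq E$.\\
$\norm{f}_p$ & The quasi-norm $(\int\abs{f}^p)^{1/p}$, for $0<p<\infty$.\\
$L^0$ & The measurable functions, with convergence in measure.\\
$L^p_\Lambda(G)$ & The closure of $\cp_\Lambda$ in $L^p(G)$.\\
$\theta(p)$ & The branching exponent, $\theta(p):=\frac{1-p}{2-p}$.\\
$\Phi_{q,\lambda}$ & The function $\Phi_{q,\lambda}(z):=\min\{\abs{z}^2,\lambda^{2-q}\abs{z}^q\}$ on $\C$, for $\lambda\ge1$.\\
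$\Psi_q$ & The function $\Psi_q(z):=(1+\abs{z}^2)^{q/2}-1$ on $\C$.
\end{tabular}
\smallskip

Integrals over a compact group are taken with respect to its Haar probability measure. A set $E$ of characters is \emph{symmetric} if $E=-E$. The number of its elements is $\# E$.

We write $A\lesssim_q B$ if $A\le CB$ with a constant $C$ that depends only on $q$ and, possibly, on the fixed group $G$.

\section{Introduction}

Let $G$ be an infinite compact metrizable abelian group with dual group $\Gamma$. The \emph{spectral subspace} $L^p_\Lambda(G)$ associated with a set $\Lambda\subseteq\Gamma$ and an exponent $0\le p<\infty$ is the closed linear span of the characters $e_\gamma$, $\gamma\in\Lambda$, in $L^p(G)$. The set $\Lambda$ is \emph{complete} in $L^p(G)$ if
\begin{equation}\label{eq_complete}
L^p_\Lambda(G)=L^p(G).
\end{equation}
We determine how this property can depend on the exponent $p$.

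In the case $p\ge1$, the Fourier coefficients are continuous functionals, and \eqref{eq_complete} holds only for $\Lambda=\Gamma$.

In the case $p=0$, completeness on the circle $\T$ belongs to Menshov's theory of the representation of measurable functions. The positive integers are complete in $L^0(\T)$. By a theorem of Arutyunyan, so is every symmetric set that contains arbitrarily long intervals, and Kozma and Olevski\u{\i} constructed complete symmetric sets with almost Hadamard gaps. All of these results can be found in \cite{kozma2001}.

In the case $0<p<1$, the space $L^p(G)$ has no non-zero continuous linear functional \cite{day1940}, and de Leeuw \cite{deleeuw1976} showed that spectral analysis fails in $L^p(\T)$. The earlier results closest to ours are these:
\begin{itemize}
\item Shapiro \cite{shapiro1978} proved that if $\Lambda$ is the spectrum of a singular measure, then $L^p_\Lambda(G)$ has trivial dual for every $p\in(0,1)$. He also found small sets of integers that are complete in $L^p(\T)$. Rates of approximation by trigonometric polynomials with gaps were later studied by Kolomoitsev \cite{kolomoitsev2009}.
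\item Aleksandrov \cite{aleksandrov2007} studied spectral subspaces on $\R^d$ and on locally compact abelian groups, and gave sufficient conditions for completeness. He showed that the exponent can matter, by constructing an open set $\Omega\subseteq\R^d$ whose spectral subspace is all of $L^p(\R^d)$ for sufficiently small $p$, but not for every $p\in(0,1)$.
\end{itemize}

If \eqref{eq_complete} holds for one exponent, then it holds for all the smaller ones. Hence the set of exponents $p\in[0,1)$ that satisfy \eqref{eq_complete} is either empty or an interval of the form
\begin{equation}\label{eq_interval}
I=[0,\alpha)\ \text{ with } 0<\alpha\le1,\qquad\text{or}\qquad I=[0,\alpha]\ \text{ with } 0\le\alpha<1.
\end{equation}
For instance, $I=\{0\}$ for the positive integers, and $I=[0,1)$ for the non-zero integers. Aleksandrov's example leads to the question of which \emph{critical exponents} $\alpha$ are possible, and of what happens at $p=\alpha$. As far as we know, this has not been answered for any infinite compact abelian group. We show that there is no restriction at all:

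\begin{theorem}[Every range of exponents occurs]\label{thm_main}
Let $G$ be an infinite compact metrizable abelian group, and let $I$ be an interval of the form \eqref{eq_interval}. There is a symmetric set $\Lambda\subseteq\Gamma$, which is the union of pairwise disjoint finite sets $\Lambda_1,\Lambda_2,\ldots$, with these properties:
\begin{enumerate}[label=(\roman*)]
\item\label{main_complete} (Completeness) If $p\in I$, then $L^p_\Lambda(G)=L^p(G)$.
\item\label{main_minimal} (Minimality) If $q\in(0,1)\setminus I$, then $e_\gamma\notin L^q_{\Lambda\setminus\{\gamma\}}(G)$ for every $\gamma\in\Gamma$. Moreover, $0\notin\Lambda$, so that $L^q_\Lambda(G)\neq L^q(G)$.
\item\label{main_lp} (Littlewood--Paley inequality) If $q\in(0,1)\setminus I$, then there is a constant $C$ such that every finite sum of polynomials $f_m\in\cp_{\Lambda_m}$ satisfies
\[
C^{-1}\Big\lVert\sum_m f_m\Big\rVert_q\le\Big\lVert\Big(\sum_m\abs{f_m}^2\Big)^{1/2}\Big\rVert_q\le C\Big\lVert\sum_m f_m\Big\rVert_q.
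\]
\end{enumerate}
\end{theorem}

\begin{remark}
We add four comments on the theorem.
\begin{enumerate}[label=(\alph*)]
\item For $G=\T$, the symmetry of $\Lambda$ means that we obtain a subsystem $\{\cos 2\pi kx,\sin 2\pi kx\}_{k\in\Lambda,\,k>0}$ of the real trigonometric system. For the Cantor group, we obtain a subsystem of the Walsh system. Thus the loss of completeness is not caused by a one-sided spectrum, as it is for the Hardy spaces.
\item For $q\in(0,1)\setminus I$, assertion \ref{main_lp} shows that the finite rank projections $\sum_m f_m\mapsto\sum_{m\le n}f_m$ are uniformly bounded on $L^q_\Lambda(G)$. They therefore converge pointwise to the identity, and the dual of $L^q_\Lambda(G)$ separates points. Shapiro \cite{shapiro1978} proved that the dual of $L^q_E(G)$ does not separate points if $E$ is the spectrum of a measure that is not absolutely continuous. Hence, when $I\ne[0,1)$, every measure with spectrum in $\Lambda$ is absolutely continuous.
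\item For $G=\T$, the counting function $\#(\Lambda\cap[-N,N])$ can be made to grow arbitrarily slowly; see Section \ref{sec_construction}.
\item The theorem is analogous in form to that of Bourgain \cite{bourgain1989}, who constructed, for each $p>2$, a $\Lambda(p)$ set that is not a $\Lambda(q)$ set for any $q>p$. Our construction does not use random selection.
\end{enumerate}
\end{remark}

For an open set $\Omega\subseteq\R^d$ and $0<p<1$, let $L^p_\Omega(\R^d)$ denote, as in \cite{aleksandrov2007}, the closure in $L^p(\R^d)$ of the functions $f\in L^1(\R^d)\cap L^p(\R^d)$ whose Fourier transform has compact support in $\Omega$. Theorem \ref{thm_main} gives the exact form of the phenomenon found by Aleksandrov:

\begin{theorem}[Spectral subspaces on Euclidean spaces]\label{thm_euclid}
Let $d\ge1$, and let $I$ be an interval of the form \eqref{eq_interval}. There is a symmetric open set $\Omega\subseteq\R^d$ such that, for $p\in(0,1)$, the equality $L^p_\Omega(\R^d)=L^p(\R^d)$ holds if and only if $p\in I$.
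\end{theorem}

Theorem \ref{thm_main} also has a Hilbert space formulation. Following Boas and Pollard \cite{boas1948}, we say that a measurable function $w$ with $0<w\le1$ \emph{completes} $\Lambda$ if the functions $we_\gamma$, $\gamma\in\Lambda$, span a dense subspace of $L^2(G)$. The existence of such a multiplier is equivalent to completeness in measure; see Price and Zink \cite{price1965}. One can then ask how close to zero the multiplier has to be.

\begin{theorem}[Multiplicative completion]\label{thm_multiplier}
Let $G$, $I$, and $\Lambda$ be as in Theorem \ref{thm_main}. Let $r\in(0,2)$, and define $p\in(0,1)$ by $\frac1p=\frac12+\frac1r$. Then $\Lambda$ is completed by some $w$ with $1/w\in L^r(G)$ if and only if $p\in I$.
\end{theorem}

The proof of Theorem \ref{thm_main} rests on a branching operation on finite sets of non-zero characters. Suppose that a polynomial $v\in\cp_E$ satisfies $\int\abs{1-v}^p\le\delta$. We take a kernel with about $t$ frequencies and multiply each of its non-constant terms by an independent copy of $v$. This produces a new approximation of the constant $1$ with error about $t^{p-1}+t\delta$. The best choice of $t$ gives the error
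\[
\delta^{\theta(p)},\qquad\text{where }\theta(p)=\frac{1-p}{2-p}.
\]
Giving each term its own approximation of $1$ is a known device for approximation in measure; see \cite[Section 3.2]{kozma2001}. Our main estimate goes in the opposite direction. It shows, for a suitably robust way of measuring the error, that no polynomial on the branched set improves on the exponent $\theta$. Now $\theta$ is strictly decreasing. If we start with an extremely accurate approximation and branch many times, then a good approximation survives in $L^p$, while none survives in $L^q$ for a given $q>p$.

The plan of the paper is the following. Section \ref{sec_prelim} contains a reduction to two kinds of model groups and some estimates for random variables. In Section \ref{sec_branching}, we estimate the branching operation from above and from below, and use it to separate two given exponents by a finite set. In Section \ref{sec_main}, we assemble these finite sets and prove Theorem \ref{thm_main}. Theorems \ref{thm_euclid} and \ref{thm_multiplier} are deduced in Section \ref{sec_related}.

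Theorem \ref{thm_main} identifies the possible ranges of exponents, but it does not compute the range of a given set. Two problems therefore remain.

\begin{problem}
Let $0<p<1$. Is there an arithmetic description of the sets of integers that are complete in $L^p(\T)$? By Theorem \ref{thm_main}, such a description must distinguish between any two values of $p$, even for symmetric sets.
\end{problem}

\begin{problem}
Does some classical symmetric set of integers have a critical exponent strictly between $0$ and $1$?
\end{problem}

\section{Preliminaries}\label{sec_prelim}

\subsection{Model groups}
The two lemmas of this subsection are standard transference arguments.

\begin{lemma}[Choice of the model]\label{lem_model}
There is a group $\Delta$, equal to $\Z$ or to $\Z/\ell\Z$ for a prime $\ell$, with the following property. For every $N\ge1$ and all finite sets $E\subseteq\Delta^N\setminus\{0\}$ and $F\subseteq\Gamma$, there is a homomorphism $\varphi:\Delta^N\to\Gamma$ with $\varphi(E)\cap F=\emptyset$.
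\end{lemma}

\begin{proof}
First, suppose that $\Gamma$ has elements of infinite or of arbitrarily large order. We take $\Delta:=\Z$. Choose a homomorphism $\psi:\Z^N\to\Z$ that does not vanish at any point of $E$. Put $M_0:=\#E\cdot\#F+1$, and choose $\gamma\in\Gamma$ whose order exceeds $M_0\abs{\psi(\xi)}$ for all $\xi\in E$. For each $\xi\in E$, the elements $M\psi(\xi)\gamma$ with $1\le M\le M_0$ are distinct, so at most $\#F$ of them lie in $F$. Hence $\varphi(\xi):=M\psi(\xi)\gamma$ works for some $M$.

Next, suppose that the orders are bounded. For a prime $\ell$, let $\Gamma[\ell]$ be the kernel of multiplication by $\ell$. Some composition of such multiplications is the zero map on the infinite group $\Gamma$, so some $\Gamma[\ell]$ is infinite. We take $\Delta:=\Z/\ell\Z$. The subgroup generated by $F$ is finite. Thus the infinite-dimensional $\Delta$-vector space $\Gamma[\ell]$ has an $N$-dimensional subspace that meets this subgroup only in $0$. Any isomorphism $\varphi$ of $\Delta^N$ onto that subspace works.
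\end{proof}

We fix $\Delta$ from now on. A \emph{model group} is a compact group $K$ with $\widehat K=\Delta^N$ for some $N\ge1$. Thus the model groups are either the tori $\T^N$ or the groups $(\Z/\ell\Z)^N$, and a finite product of model groups is a model group.

A homomorphism $\varphi:\widehat K\to\Gamma$ has a dual homomorphism $\varphi^*:G\to K$, determined by $e_\xi\circ\varphi^*=e_{\varphi(\xi)}$. For a continuous function $U$ on $G\times K$, we write
\[
U^\varphi(x):=U(x,\varphi^*x),\qquad x\in G.
\]

\begin{lemma}[Transference]\label{lem_transfer}
Let $K$ be a model group, and let $E\subseteq\widehat K\setminus\{0\}$ and $F\subseteq\Gamma$ be finite. Let $\mathcal U$ be a compact subset of $C(G\times K)$, and let $\varepsilon>0$. There is a homomorphism $\varphi:\widehat K\to\Gamma$ such that $\varphi(E)\cap F=\emptyset$ and
\[
\Big|\int_G U^\varphi-\int_{G\times K}U\Big|\le\varepsilon\quad\text{for every }U\in\mathcal U.
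\]
\end{lemma}

\begin{proof}
By compactness, there are finite sets $F'\subseteq\Gamma$ and $E'\subseteq\widehat K\setminus\{0\}$ such that each $U\in\mathcal U$ is within uniform distance $\varepsilon/2$ of a polynomial $V$ with spectrum in $F'\times(E'\cup\{0\})$. By Lemma \ref{lem_model}, we can choose $\varphi$ so that $\varphi(E\cup E')$ is disjoint from $F\cup(-F')$. For $(\gamma,\xi)\in\spec V$, we then have $\gamma+\varphi(\xi)=0$ only if $(\gamma,\xi)=(0,0)$. Hence $\int V^\varphi=\int V$, which gives the claim.
\end{proof}

\subsection{Concentrated kernels}

\begin{lemma}[Kernels with few frequencies]\label{lem_kernel}
For each $p\in(0,1)$ there is a constant $A_p\ge1$ such that, for every real $t\ge1$, some model group carries a non-constant trigonometric polynomial $h\ge0$ with
\[
\int h=1,\qquad \#\spec h\le A_p\,t,\qquad\int h^p\le A_p\,t^{p-1}.
\]
In particular, $\spec h$ is symmetric and $\abs{\widehat h}\le1$.
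\end{lemma}

\begin{proof}
If $\Delta=\Z/\ell\Z$, choose $N\ge1$ with $t\le\ell^N\le\ell t$ and take $h:=\ell^N1_{\{0\}}$ on $(\Z/\ell\Z)^N$.

If $\Delta=\Z$, fix an integer $\nu$ with $2\nu p>1$, and put $n:=\lceil t\rceil$. On $\T$, take the Jackson kernel $h(x):=c\,\abs{\sum_{k=0}^ne^{2\pi ikx}}^{2\nu}$, with $c$ chosen so that $\int h=1$. Its spectrum lies in $[-\nu n,\nu n]$. The sum has modulus at least $n/2$ for $\abs x\le1/(8n)$, and at most $\min\{n+1,1/(2\abs x)\}$ for $\abs x\le1/2$. Hence
\[
h(x)\lesssim_p n\min\{1,(n\abs x)^{-2\nu}\}\quad\text{for }\abs x\le1/2,
\]
and integration gives $\int h^p\lesssim_p n^{p-1}\le t^{p-1}$.
\end{proof}

\subsection{Sums of independent random variables}
In this subsection, $q\in(0,1)$, $\lambda\ge1$, and $\Phi:=\Phi_{q,\lambda}$. We have $\Phi(z)=\abs z^2$ for $\abs z\le\lambda$, and $\Phi(z)=\lambda^{2-q}\abs z^q$ for $\abs z\ge\lambda$. The function $\Phi^{1/2}$ is concave and increasing in $\abs z$, and so it is subadditive. Therefore
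\begin{equation}\label{eq_quasi}
\Phi(z_1+\dots+z_k)\le k\big(\Phi(z_1)+\dots+\Phi(z_k)\big).
\end{equation}

\begin{lemma}[Two characters]\label{lem_two}
Let $\eta\ne\eta'$ be characters of a compact abelian group, and let $z,z'\in\C$. Then
\[
\Phi(z)+\Phi(z')\le8\int\Phi(ze_\eta+z'e_{\eta'}).
\]
\end{lemma}

\begin{proof}
The range of $e_{\eta-\eta'}$ is a non-trivial subgroup of the unit circle, so there is a point $t$ with $\abs{e_\eta(t)-e_{\eta'}(t)}\ge1$. The function $f:=ze_\eta+z'e_{\eta'}$ then satisfies $\abs{f(x+t)-e_{\eta'}(t)f(x)}\ge\abs z$ for all $x$. By \eqref{eq_quasi} and integration, $\Phi(z)\le4\int\Phi(f)$. The same argument applies to $z'$.
\end{proof}

The next lemma is a version of the comparison between independent and disjoint sums due to Johnson and Schechtman \cite{johnson1989}. We include a proof because the constant must not depend on $\lambda$.

\begin{lemma}[Lower bound for independent sums]\label{lem_independent}
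Let $Y_1,\dots,Y_k$ be independent, symmetric, bounded, complex random variables. Then
\[
\min\Big\{1,\sum_i\E\Phi(Y_i)\Big\}\le100\,\E\Phi\Big(\sum_iY_i\Big).
\]
\end{lemma}

\begin{proof}
Put $Z:=(\sum_i\abs{Y_i}^2)^{1/2}$, and let $\epsilon_i$ be random signs, independent of each other and of the variables $Y_i$. Given the $Y_i$, the variable $\abs{\sum_i\epsilon_iY_i}$ has second moment $Z^2$ and fourth moment at most $3Z^4$. By the Paley--Zygmund inequality, it is at least $Z/2$ with conditional probability at least $3/16$. Since $\Phi(Z/2)\ge\Phi(Z)/4$, the symmetry of the $Y_i$ gives
\[
\E\Phi(Z)\le\tfrac{64}{3}\,\E\Phi\Big(\sum_iY_i\Big).
\]
It remains to show that $\min\{1,\sum_i\E\Phi(Y_i)\}\le4\,\E\Phi(Z)$.

If $\Prob(Z>\lambda)\ge1/2$, then $\E\Phi(Z)\ge\lambda^2/2\ge1/2$, which suffices. Otherwise, put $Z_i:=(Z^2-\abs{Y_i}^2)^{1/2}$. The event $\{Z_i\le\lambda\}$ is independent of $Y_i$ and has probability at least $1/2$. On this event, $Z\le\sqrt2\max\{\abs{Y_i},\lambda\}$. Write $\Phi(t)=t^2\rho(t)$, where $\rho(t):=\min\{1,(\lambda/t)^{2-q}\}$. The function $\rho$ is non-increasing, and it satisfies $\rho(\sqrt2\,t)\ge\rho(t)/2$ and $\rho(\max\{t,\lambda\})=\rho(t)$. Hence
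\[
\Phi(Z)=\sum_i\abs{Y_i}^2\rho(Z)\ge\frac12\sum_i\Phi(Y_i)1_{\{Z_i\le\lambda\}}.
\]
Taking expectations, we get $\E\Phi(Z)\ge\frac14\sum_i\E\Phi(Y_i)$.
\end{proof}

\subsection{A replacement estimate}
The function $\Psi_q$ is a smooth substitute for $\Phi_{q,1}$. For $q\in(0,1]$, we have
\begin{equation}\label{eq_psi}
\Psi_q(z)\le\Phi_{q,1}(z)\lesssim_q\Psi_q(z),\qquad\abs z^q-1\le\Psi_q(z)\le\abs z^q.
\end{equation}
The derivatives of $\Psi_q$ of orders one, two, and three are bounded on $\C=\R^2$. Since $(1+\abs z^2)^{1/2}$ is $1$-Lipschitz, we also have $\abs{\Psi_q(z)-\Psi_q(z')}\le\abs{z-z'}^q$. The following estimate is in the spirit of Lindeberg's replacement method.

\begin{lemma}[Approximate additivity]\label{lem_replacement}
Let $q\in(0,1)$. Let $X=b+s$, where $b$ and $s$ are bounded complex random variables and $\E b=0$. Then, for every $z\in\C$,
\[
\big|\E\Psi_q(z+X)-\Psi_q(z)-\E\Psi_q(X)\big|\lesssim_q\min\{\abs z,1\}\,\big(\E\abs b^2+\E\abs s^q\big).
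\]
\end{lemma}

\begin{proof}
Put $R(u):=\Psi_q(z+u)-\Psi_q(z)-\Psi_q(u)$. We have $R(0)=0$ and $\abs{\nabla^2R}\lesssim_q\min\{\abs z,1\}$. By Taylor's formula and $\E b=0$,
\[
\abs{\E R(b)}\lesssim_q\min\{\abs z,1\}\,\E\abs b^2.
\]
Next, $R(b+s)-R(b)$ is the second difference of $\Psi_q$ at the point $b$ with the increments $z$ and $s$. By the H\"older estimate for $\Psi_q$, its modulus is at most $2\abs s^q$. By the bounds for the first two derivatives, its modulus is also at most a constant multiple of $\abs z\min\{1,\abs s\}\le\abs z\abs s^q$. Adding the estimates for $\E R(b)$ and for $\E(R(b+s)-R(b))$ proves the lemma.
\end{proof}

\section{Separation of two exponents by branching}\label{sec_branching}

\subsection{Stable sets, regular sets, and branching}
Throughout this section, a \emph{frequency set} is a finite symmetric set $E\subseteq\widehat K\setminus\{0\}$, where $K$ is a model group. All decompositions of functions are into bounded measurable terms. We fix the constant
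\[
c_0:=10^{-6}.
\]

\begin{definition}[Stability and regularity]\label{def_stable}
Let $E$ be a frequency set, and let $q\in(0,1)$.
\begin{enumerate}[label=(\roman*)]
\item For $\lambda\ge1$, the set $E$ is \emph{$(q,\lambda)$-stable} if every $f\in\cp_{E\cup\{0\}}$ with $\int\Phi_{q,\lambda}(f)\le c_0$ satisfies $\abs{\int f}\le1$.
\item For $C\ge1$, the set $E$ is \emph{$(q,C)$-regular} if every $f\in\cp_E$ with $\int\Phi_{q,1}(f)\le c_0$ has a decomposition $f=b+s$ such that
\[
\int b=0\qquad\text{and}\qquad\norm b_2^2+\norm s_q^q\le C\int\Phi_{q,1}(f).
\]
\end{enumerate}
\end{definition}

Stability is the property that we track through the iteration. Regularity is the property that allows us to apply Lemma \ref{lem_replacement}. The goal of this section is the following finite form of Theorem \ref{thm_main}.

\begin{proposition}[Separation of two exponents]\label{prop_finite}
There are constants $C_q\ge1$, $q\in(0,1)$, with the following property. Whenever $0<p<r<1$ and $0<\varepsilon<1$, there is a frequency set $E$ such that:
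\begin{enumerate}[label=(\roman*)]
\item (Approximation) Some $v\in\cp_E$ satisfies $\int\abs{1-v}^p\le\varepsilon$.
\item (Regularity) The set $E$ is $(q,C_q)$-regular for every $q\in[r,1)$.
\end{enumerate}
\end{proposition}

It is essential that $C_q$ does not depend on $p$, $r$, or $\varepsilon$.

\begin{definition}[Branching]
Let $E\subseteq\widehat K\setminus\{0\}$ and $D\subseteq\widehat H\setminus\{0\}$ be frequency sets. Write the points of the model group $H\times K^D$ as $(x,y)$, where $y=(y_\chi)_{\chi\in D}$. The \emph{branched set} $E[D]$ consists of the characters
\[
(x,y)\mapsto e_\eta(x)\,e_\xi(y_\chi),\qquad\text{where }\chi\in D,\quad\eta\in\{\chi,-\chi\},\quad\xi\in E.
\]
\end{definition}

The two signs ensure that $E[D]$ is symmetric, so it is again a frequency set.

\subsection{Upper estimate for branching}

\begin{lemma}[Approximation after branching]\label{lem_upper}
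Let $p\in(0,1)$ and $\delta\in(0,1]$. Let $E$ be a frequency set, and suppose that $v\in\cp_E$ satisfies $\int\abs{1-v}^p\le\delta$. Then there are a frequency set $D$ and a polynomial $v^*\in\cp_{E[D]}$ with
\[
\int\abs{1-v^*}^p\le2A_p\,\delta^{\theta(p)}.
\]
\end{lemma}

\begin{proof}
Let $h$ be the kernel of Lemma \ref{lem_kernel} for $t:=\delta^{-1/(2-p)}$. Put $D:=\spec h\setminus\{0\}$ and
\[
v^*(x,y):=-\sum_{\chi\in D}\widehat h(\chi)\,e_\chi(x)\,v(y_\chi).
\]
Since $\widehat h(0)=1$, we have
\[
1-v^*(x,y)=h(x)-\sum_{\chi\in D}\widehat h(\chi)\,e_\chi(x)\,\big(1-v(y_\chi)\big).
\]
The $p$-triangle inequality gives $\int\abs{1-v^*}^p\le A_pt^{p-1}+A_pt\delta=2A_p\delta^{\theta(p)}$.
\end{proof}

\subsection{Lower estimate for branching}
We begin with the elementary properties of stable sets.

\begin{lemma}[Basic properties of stability]\label{lem_basic}
Let $E$ be a frequency set, and let $q\in(0,1)$.
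\begin{enumerate}[label=(\roman*)]
\item\label{basic_start} The set $E$ is $(q,k)$-stable for $k:=\#E+1$.
\item\label{basic_homogeneous} If $E$ is $(q,\lambda)$-stable, then every decomposition $f=b+s$ of a polynomial $f\in\cp_{E\cup\{0\}}$ satisfies
\[
\Big|\int f\Big|\lesssim_q\norm b_2+\lambda^{(2-q)/q}\norm s_q.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
\ref{basic_start} Let $f\in\cp_{E\cup\{0\}}$ satisfy $\int\Phi_{q,k}(f)\le c_0$, and put $L:=\norm f_1$. Since $f$ has at most $k$ non-zero Fourier coefficients, $\norm f_\infty\le kL$. Integrating separately over $\{\abs f\le k\}$ and $\{\abs f>k\}$, we get
\[
L\le c_0^{1/2}+c_0k^{q-2}(kL)^{1-q}\le c_0^{1/2}+c_0L^{1-q}.
\]
This forces $L<1$.

\ref{basic_homogeneous} We may assume that $f\ne0$. Put
\[
t:=\max\big\{(4/c_0)^{1/2}\norm b_2,\ (4\lambda^{2-q}/c_0)^{1/q}\norm s_q\big\}.
\]
By \eqref{eq_quasi}, we have $\int\Phi_{q,\lambda}(f/t)\le2t^{-2}\norm b_2^2+2\lambda^{2-q}t^{-q}\norm s_q^q\le c_0$. Stability gives $\abs{\int f}\le t$.
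\end{proof}

The next lemma describes every small polynomial on a branched set. Up to small errors, such a polynomial depends only on the variable $x$, and its coefficients split into an $\ell^2$ part and an $\ell^q$ part. None of the constants depends on $D$.

\begin{lemma}[Structure of polynomials on a branched set]\label{lem_structure}
Let $q\in(0,1)$ and $\lambda,\mu\ge1$. Let $D$ and $E$ be frequency sets, and suppose that $E$ is $(q,\lambda)$-stable. Let $f\in\cp_{E[D]\cup\{0\}}$ satisfy $\tau:=\int\Phi_{q,\mu}(f)\le c_0$. Then
\[
f(x,y)=\int f+g_1(x)+g_2(x)+b(x,y)+s(x,y),
\]
where $g_1$ and $g_2$ are trigonometric polynomials, $\int g_1=\int g_2=\int b=0$, and
\begin{subequations}
\begin{align}
\label{eq_errors}\norm b_2^2+\mu^{2-q}\norm s_q^q&\le3200\,\tau,\\
\label{eq_g1}\norm{g_1}_2^2&\lesssim_q\tau,\\
\label{eq_g2}\sum_\eta\abs{\widehat{g_2}(\eta)}^q&\lesssim_q(\lambda/\mu)^{2-q}\,\tau.
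\end{align}
\end{subequations}
\end{lemma}

\begin{proof}
Write $\Phi:=\Phi_{q,\mu}$. Let $J$ be the set of pairs $j=(\chi_j,\eta_j)$ with $\chi_j\in D$ and $\eta_j\in\{\chi_j,-\chi_j\}$. Each character occurs at most twice as $\chi_j$, and at most twice as $\eta_j$. We have
\[
f(x,y)=\int f+\sum_{j\in J}e_{\eta_j}(x)\,v_j(y_{\chi_j})\qquad\text{with }v_j\in\cp_E.
\]

First, we show that the polynomials $v_j$ are close to constants. Let $y$ and $y'$ be independent random points of $K^D$, both with the Haar distribution, and put
\[
\widetilde v_j:=v_j(y_{\chi_j})-v_j(y'_{\chi_j}),\qquad Y_\chi(x):=\sum_{j:\,\chi_j=\chi}e_{\eta_j}(x)\,\widetilde v_j.
\]
For each fixed $x$, the variables $Y_\chi(x)$, $\chi\in D$, are independent and symmetric, and their sum is $f(x,y)-f(x,y')$. Put
\[
\sigma:=\sum_{j\in J}\E\Phi(\widetilde v_j),\qquad\sigma_x:=\sum_{\chi\in D}\E\Phi(Y_\chi(x)).
\]
By \eqref{eq_quasi}, we have $\sigma_x\le2\sigma$ for every $x$. Hence $\sigma_x/\max\{1,2\sigma\}\le\min\{1,\sigma_x\}$. By Lemma \ref{lem_two}, we have $\sigma\le8\int\sigma_x\dx$. Combining these facts with Lemma \ref{lem_independent} and \eqref{eq_quasi}, we obtain
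\begin{align*}
\min\{\sigma,\tfrac12\}=\frac{\sigma}{\max\{1,2\sigma\}}&\le8\int\min\{1,\sigma_x\}\dx\\
&\le800\int\E\Phi\big(f(x,y)-f(x,y')\big)\dx\le3200\,\tau.
\end{align*}
Since $3200\,\tau<\frac12$, it follows that $\sigma\le3200\,\tau$.

Next, we decompose each $v_j$. By Fubini's theorem, there is a constant $c_j$ with $\int\Phi(v_j-c_j)\le\E\Phi(\widetilde v_j)$. Let $s_j$ be equal to $v_j-c_j$ where $\abs{v_j-c_j}>\mu$, and to zero elsewhere. Let $b_j$ be the function $v_j-c_j-s_j$ minus its mean. Subtracting the mean does not increase the $L^2$ norm. Thus, for suitable constants $a_j$,
\begin{equation}\label{eq_pieces}
v_j=a_j+b_j+s_j,\qquad\int b_j=0,\qquad\sum_{j\in J}\big(\norm{b_j}_2^2+\mu^{2-q}\norm{s_j}_q^q\big)\le3200\,\tau.
\end{equation}
We define
\[
b(x,y):=\sum_{j\in J}e_{\eta_j}(x)\,b_j(y_{\chi_j}),\qquad s(x,y):=\sum_{j\in J}e_{\eta_j}(x)\,s_j(y_{\chi_j}).
\]
The terms of $b$ have mean zero and are pairwise orthogonal. Indeed, two terms with different $\chi_j$ are orthogonal in $y$, and two terms with the same $\chi_j$ are orthogonal in $x$. Together with the $q$-triangle inequality for $s$, this proves \eqref{eq_errors}.

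Finally, we estimate the constants $a_j$. The polynomial $v_j-a_j=b_j+s_j$ belongs to $\cp_{E\cup\{0\}}$ and has mean $-a_j$. By Lemma \ref{lem_basic}\ref{basic_homogeneous}, we can write $a_j=a_j'+a_j''$ with
\[
\abs{a_j'}^2\lesssim_q\norm{b_j}_2^2,\qquad\abs{a_j''}^q\lesssim_q\lambda^{2-q}\norm{s_j}_q^q.
\]
Put $g_1:=\sum_ja_j'e_{\eta_j}$ and $g_2:=\sum_ja_j''e_{\eta_j}$. The characters $\eta_j$ are non-zero and each occurs at most twice. Hence $g_1$ and $g_2$ have mean zero, and \eqref{eq_g1} and \eqref{eq_g2} follow from \eqref{eq_pieces}.
\end{proof}

We can now show that the exponent in Lemma \ref{lem_upper} is matched by a lower estimate.

\begin{proposition}[Stability and regularity after branching]\label{prop_lower}
For each $q\in(0,1)$ there is a constant $B_q\ge1$ such that, for all frequency sets $D$ and $E$ with $E$ being $(q,\lambda)$-stable:
\begin{enumerate}[label=(\roman*)]
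\item\label{lower_stable} (Stability) The set $E[D]$ is $(q,B_q\lambda^{\theta(q)})$-stable.
\item\label{lower_regular} (Regularity) The set $E[D]$ is $(q,B_q\lambda^{4/q})$-regular.
\end{enumerate}
\end{proposition}

\begin{proof}
First, we prove \ref{lower_stable}. Put $\mu:=B\lambda^{\theta(q)}$, where $B\ge1$ is to be chosen. Let $f\in\cp_{E[D]\cup\{0\}}$ satisfy $\int\Phi_{q,\mu}(f)\le c_0$. We apply Lemma \ref{lem_structure} and put
\[
g:=\int f+g_1+g_2=f-b-s,\qquad L:=\norm g_1.
\]
Since $\abs{\int f}=\abs{\int g}\le L$, it suffices to rule out $L\ge1$. Assume that $L\ge1$.

By \eqref{eq_quasi} and \eqref{eq_errors}, we have $\int\Phi_{q,\mu}(g)\le3\cdot3201\,c_0\le\frac1{16}$. Therefore the set $U:=\{\abs g>\mu\}$ satisfies
\begin{equation}\label{eq_level}
\int_{U^c}\abs g\le\frac14,\qquad\int_U\abs g^q\le\mu^{q-2},\qquad\int_U1\le\mu^{-2}.
\end{equation}

Put $T:=\norm{g-g_1}_\infty$. For every $\eta\ne0$, estimate \eqref{eq_g1} gives $\abs{\widehat{g_2}(\eta)}\le L+\norm{g_1}_2\lesssim_qL$. Hence, by \eqref{eq_g2} and $L\ge1$,
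\begin{equation}\label{eq_sup}
T\le L+\Big(\sup_\eta\abs{\widehat{g_2}(\eta)}\Big)^{1-q}\sum_\eta\abs{\widehat{g_2}(\eta)}^q\lesssim_qL\,\big(1+(\lambda/\mu)^{2-q}\big).
\end{equation}
We have the pointwise estimate
\[
\abs g\le\min\{\abs g,T\}+\abs{g_1}\le T^{1-q}\abs g^q+\abs{g_1}.
\]
We integrate it over $U$ and use \eqref{eq_level} and the Cauchy--Schwarz inequality. This gives
\[
L\le\tfrac14+\mu^{q-2}T^{1-q}+\mu^{-1}\norm{g_1}_2.
\]
Now we insert \eqref{eq_sup} and \eqref{eq_g1}, divide by $L\ge1$, and use the identity
\[
\mu^{q-2}(\lambda/\mu)^{(2-q)(1-q)}=\big(\lambda^{\theta(q)}/\mu\big)^{(2-q)^2}=B^{-(2-q)^2}.
\]
Since $\mu\ge B$, the result is
\[
\tfrac34\lesssim_q\mu^{q-2}+B^{-(2-q)^2}+\mu^{-1}\le3B^{-1}.
\]
This is impossible once $B$ exceeds a constant that depends only on $q$.

Next, we prove \ref{lower_regular}. Let $f\in\cp_{E[D]}$ satisfy $\tau:=\int\Phi_{q,1}(f)\le c_0$. Since $\int f=0$, Lemma \ref{lem_structure} with $\mu=1$ gives $f=(g_1+g_2+b)+s$, where the first term has mean zero. By \eqref{eq_g2} and $\tau\le1$,
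\[
\norm{g_2}_2^2\le\Big(\sum_\eta\abs{\widehat{g_2}(\eta)}^q\Big)^{2/q}\lesssim_q(\lambda^{2-q}\tau)^{2/q}\le\lambda^{4/q}\tau.
\]
Together with \eqref{eq_errors} and \eqref{eq_g1}, this yields $\norm{g_1+g_2+b}_2^2+\norm s_q^q\lesssim_q\lambda^{4/q}\tau$. Thus both assertions hold for a sufficiently large $B_q$.
\end{proof}

\subsection{Iteration}

\begin{proof}[Proof of Proposition \ref{prop_finite}]
The function $\theta$ is strictly decreasing on $(0,1)$, with values in $(0,\frac12)$. Put $A:=2A_p$. For an integer $n\ge1$ to be chosen, define
\[
\delta_i:=A^2\,(\varepsilon/A^2)^{\theta(p)^{i-n}},\qquad0\le i\le n.
\]
Then $\delta_i\le\delta_n=\varepsilon$. Also, $A\delta_i^{\theta(p)}\le\delta_{i+1}$ for $i<n$, because $1+2\theta(p)\le2$.

First, we construct the set. Let $h$ be the kernel of Lemma \ref{lem_kernel} for $t:=(A_p/\delta_0)^{1/(1-p)}$. Put $E_0:=\spec h\setminus\{0\}$ and $v_0:=1-h\in\cp_{E_0}$. Then $\int\abs{1-v_0}^p\le\delta_0$, and $k:=\#E_0+1$ satisfies
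\begin{equation}\label{eq_size}
\log k\le\log(A_pt)\le C_{p,\varepsilon}\,\theta(p)^{-n},
\end{equation}
where $C_{p,\varepsilon}$ does not depend on $n$. Applying Lemma \ref{lem_upper} $n$ times, we obtain frequency sets $E_{i+1}=E_i[D_i]$ and polynomials $v_i\in\cp_{E_i}$ with $\int\abs{1-v_i}^p\le\delta_i$. Thus $E:=E_n$ has the approximation property, for every choice of $n$.

Next, we choose $n$. Since $\theta(r)<\theta(p)$, estimate \eqref{eq_size} allows us to take $n$ so large that
\[
\theta(r)^{n-1}\log k\le1.
\]
Let $q\in[r,1)$. By Lemma \ref{lem_basic}\ref{basic_start} and Proposition \ref{prop_lower}\ref{lower_stable}, the set $E_i$ is $(q,\lambda_i)$-stable, where $\lambda_0:=k$ and $\lambda_{i+1}:=B_q\lambda_i^{\theta(q)}$. Since $\theta(q)\le\theta(r)<\frac12$, we have
\[
\lambda_{n-1}\le B_q^2\,k^{\theta(q)^{n-1}}\le3B_q^2.
\]
By Proposition \ref{prop_lower}\ref{lower_regular}, the set $E_n$ is $(q,C_q)$-regular with $C_q:=B_q(3B_q^2)^{4/q}$. This constant depends only on $q$, as required.
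\end{proof}

\section{Sets with a prescribed range of exponents}\label{sec_main}
This section contains the proof of Theorem \ref{thm_main}.

\subsection{Construction of the set}\label{sec_construction}
We choose exponents $0<p_m<r_m<1$, $m\ge1$, as follows:
\begin{itemize}
\item If $I=[0,\alpha)$, we take $p_m<r_m<\alpha$ with $p_m\to\alpha$.
\item If $I=[0,\alpha]$, we take $\alpha<p_m<r_m$ with $r_m\to\alpha$.
\end{itemize}
In both cases, each $p\in I$ satisfies $p\le p_m$ for all large $m$, and each $q\in(0,1)\setminus I$ satisfies $q\ge r_m$ for all large $m$.

Proposition \ref{prop_finite} provides model groups $K_m$, frequency sets $E_m\subseteq\widehat{K_m}\setminus\{0\}$, and polynomials $v_m\in\cp_{E_m}$ such that
\[
\int\abs{1-v_m}^{p_m}\le\tfrac12m^{-p_m},
\]
and such that $E_m$ is $(q,C_q)$-regular for every $q\in[r_m,1)$.

Let $\gamma_1,\gamma_2,\ldots$ be a sequence in which every element of $\Gamma$ occurs infinitely often. Let $\cx_m$ be the finite-dimensional space of polynomials on $G\times K_m$ with spectrum in $\{\gamma_m,-\gamma_m\}\times E_m$. Starting from $F_0:=\{0\}$, we recursively choose homomorphisms $\varphi_m:\widehat{K_m}\to\Gamma$ and define the finite sets
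\[
\Lambda_m:=\{\gamma_m,-\gamma_m\}+\varphi_m(E_m),\qquad F_m:=F_{m-1}\cup\Lambda_m\cup\{\gamma_m\}.
\]
We impose three conditions on $\varphi_m$:
\begin{enumerate}[label=(\alph*)]
\item\label{cond_disjoint} The sets $\Lambda_m$ and $F_{m-1}$ are disjoint.
\item\label{cond_approx} We have $\norm{1-v_m\circ\varphi_m^*}_{p_m}\le1/m$.
\item\label{cond_transfer} If $q\in[1/m,1]$, and if $S\in\cp_{F_{m-1}}$ and $X\in\cx_m$ satisfy $\int\Psi_q(S)\le1$ and $\int\Psi_q(X)\le1$, then
\[
\Big|\int_G\Psi_q(S+X^{\varphi_m})-\int_G\int_{K_m}\Psi_q\big(S(x)+X(x,y)\big)\dy\dx\Big|\le2^{-m}.
\]
\end{enumerate}

Let us check that such a choice is possible. By \eqref{eq_psi}, the polynomials in \ref{cond_transfer} satisfy $\norm S_{1/m}\le\norm S_q\le2^m$, and likewise $\norm X_{1/m}\le2^m$. They lie in fixed finite-dimensional spaces, so the admissible triples $(q,S,X)$ form a compact set. Hence the functions $\Psi_q(S+X)$, together with the single function $\abs{1-v_m(y)}^{p_m}$, form a compact subset of $C(G\times K_m)$. We apply Lemma \ref{lem_transfer} to this subset, with $E=E_m$, with $F=F_{m-1}+\{\gamma_m,-\gamma_m\}$, and with $\varepsilon=\min\{2^{-m},\frac12m^{-p_m}\}$. This gives all three conditions.

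We define
\[
\Lambda:=\bigcup_{m\ge1}\Lambda_m.
\]
Each set $\Lambda_m$ is symmetric, and the sets $F_n$ increase to $\Gamma$. By \ref{cond_disjoint}, the sets $\Lambda_m$ are pairwise disjoint, $0\notin\Lambda$, and
\begin{equation}\label{eq_tail}
\Lambda\setminus F_n=\bigcup_{m>n}\Lambda_m\quad\text{for every }n.
\end{equation}

\begin{remark}
The bounds $\#\Lambda_m\le2\,\#E_m$ are fixed before any $\varphi_m$ is chosen. By enlarging $F$, we can make $\Lambda_m$ avoid any given finite set. For $G=\T$, the counting function of $\Lambda$ can therefore be kept below any given positive function that tends to infinity.
\end{remark}

\subsection{Completeness for small exponents}
Let $p\in I$ and $\gamma\in\Gamma$. For each of the infinitely many $m$ with $\gamma_m=\gamma$, the polynomial $e_\gamma\cdot(v_m\circ\varphi_m^*)$ belongs to $\cp_{\Lambda_m}$. If $p>0$, then $p\le p_m$ for large $m$, so condition \ref{cond_approx} shows that these polynomials converge to $e_\gamma$ in $L^p(G)$. Trigonometric polynomials are dense in $L^p(G)$, and hence $L^p_\Lambda(G)=L^p(G)$. If $I\ne\{0\}$, this also gives completeness in $L^0(G)$.

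When $I=\{0\}$, we specify the exponents in Section \ref{sec_construction} to be $p_m:=\frac14(\log(m+2))^{-1/2}$ and $r_m:=2p_m$. Then $m^{-p_m}\to0$. By \ref{cond_approx} and Chebyshev's inequality, the set where $\abs{1-v_m\circ\varphi_m^*}>t$ has measure at most $t^{-1}m^{-p_m}$, for each $t\in(0,1)$. Thus the same polynomials converge to $e_\gamma$ in measure. This proves Theorem \ref{thm_main}\ref{main_complete} in all cases.

\subsection{Minimality for large exponents}
The polynomials in $\cp_{\Lambda_m}$ carry the factors $e_{\pm\gamma_m}$, and these factors run through all the characters, including those of the earlier blocks. We therefore cannot treat the blocks as independent. Instead, we add them one at a time and use Lemma \ref{lem_replacement}.

\begin{proposition}[Unconditionality of the blocks]\label{prop_unconditional}
Let $q\in(0,1)\setminus I$. There is an integer $n_0$ such that, for all $M>n\ge n_0$, all $g\in\cp_{F_n}$, all $f_m\in\cp_{\Lambda_m}$, and all signs $\epsilon_m\in\{-1,1\}$,
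\[
\Big\lVert g+\sum_{m=n+1}^M\epsilon_mf_m\Big\rVert_q\lesssim_q\Big\lVert g+\sum_{m=n+1}^Mf_m\Big\rVert_q.
\]
\end{proposition}

\begin{proof}
Let $\tau\in(0,\frac12]$ be a small number that depends only on $q$; it is specified below. Choose $n_0$ so that $2^{-n_0}\le\tau/4$, and so that $q\ge r_m$ and $q\ge1/m$ for all $m>n_0$.

First, we normalize. By the definition of $\Lambda_m$, we can write $f_m=X_m^{\varphi_m}$ with $X_m\in\cx_m$. Put
\[
S_m:=g+\sum_{i=n+1}^mf_i\in\cp_{F_m},\qquad u_m:=\int_G\Psi_q(S_m),\qquad\tau_m:=\int_{G\times K_m}\Psi_q(X_m).
\]
We may assume that $g$ and the $X_m$ are not all zero. After multiplying them by a common positive number, we then have
\begin{equation}\label{eq_normalization}
u_n+\sum_{m=n+1}^M\tau_m=\tau.
\end{equation}
This normalization is unchanged if each $X_m$ is replaced by $\epsilon_mX_m$. It therefore suffices to show that \eqref{eq_normalization} implies
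\begin{equation}\label{eq_goal}
\tau/2\le\norm{S_M}_q^q\le2.
\end{equation}

Next, we estimate a single step. Let $n<m\le M$. For each $x\in G$, the function $X_m(x,\cdot)$ belongs to $\cp_{E_m}$. As a function of $x$, the polynomial $X_m$ involves at most two characters. By \eqref{eq_quasi}, Lemma \ref{lem_two}, and \eqref{eq_psi},
\[
\int_{K_m}\Phi_{q,1}(X_m(x,y))\dy\le16\int_{G\times K_m}\Phi_{q,1}(X_m)\lesssim_q\tau_m\quad\text{for every }x\in G.
\]
Since $\tau_m\le\tau$, the left-hand side is at most $c_0$ if $\tau$ is small enough. We can then apply the $(q,C_q)$-regularity of $E_m$ to $X_m(x,\cdot)$, followed by Lemma \ref{lem_replacement} with $z=S_{m-1}(x)$. For every $x\in G$, this gives
\begin{multline*}
\Big|\int\Psi_q\big(S_{m-1}(x)+X_m(x,y)\big)\dy-\Psi_q(S_{m-1}(x))-\int\Psi_q(X_m(x,y))\dy\Big|\\
\lesssim_q\tau_m\min\{\abs{S_{m-1}(x)},1\}.
\end{multline*}
By \eqref{eq_psi}, we have $\min\{\abs z,1\}^2\lesssim_q\Psi_q(z)$. We integrate in $x$ and use the Cauchy--Schwarz inequality and condition \ref{cond_transfer}. We obtain a constant $C_*$, depending only on $q$, such that
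\begin{equation}\label{eq_step}
\abs{u_m-u_{m-1}-\tau_m}\le C_*\,\tau_m\,u_{m-1}^{1/2}+2^{-m}\qquad\text{whenever }u_{m-1}\le1.
\end{equation}
The last requirement on $\tau$ is that $C_*(2\tau)^{1/2}\le\frac14$.

Finally, we sum over the steps. We claim that
\begin{equation}\label{eq_induction}
\Big|u_m-u_n-\sum_{i=n+1}^m\tau_i\Big|\le\frac\tau2\qquad\text{for }n\le m\le M.
\end{equation}
This is clear for $m=n$. If it holds for the indices $n,\dots,m-1$, then $u_n,\dots,u_{m-1}\le2\tau\le1$ by \eqref{eq_normalization}. Summing \eqref{eq_step}, we see that the left-hand side of \eqref{eq_induction} is at most $\frac14\sum_i\tau_i+2^{-n}\le\tau/2$. This proves the claim. For $m=M$, it says that $\tau/2\le u_M\le3\tau/2\le1$. By \eqref{eq_psi}, we have $u_M\le\norm{S_M}_q^q\le1+u_M$, and \eqref{eq_goal} follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_main}\ref{main_minimal} and \ref{main_lp}]
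Let $q\in(0,1)\setminus I$, and let $n_0$ be as in Proposition \ref{prop_unconditional}. We take all the signs to be $-1$ and write $2g=(g+\sum f_m)+(g-\sum f_m)$. This gives
\begin{equation}\label{eq_projection}
\norm g_q\lesssim_q\Big\lVert g+\sum_{m>n}f_m\Big\rVert_q
\end{equation}
for all $n\ge n_0$, all $g\in\cp_{F_n}$, and all finite sums of polynomials $f_m\in\cp_{\Lambda_m}$.

Let $\gamma\in\Gamma$, and fix $n\ge n_0$ with $\gamma\in F_n$. Let $f\in\cp_{\Lambda\setminus\{\gamma\}}$. By \eqref{eq_tail}, we can write $e_\gamma-f=g+\sum_{m>n}f_m$ as above, and then $\widehat g(\gamma)=1$. Since $\cp_{F_n}$ is finite-dimensional, $\norm g_q$ is bounded below by a positive constant that does not depend on $f$. By \eqref{eq_projection}, the same is true of $\norm{e_\gamma-f}_q$. This proves \ref{main_minimal}.

Now let $f=\sum_mf_m$ be a finite sum with $f_m\in\cp_{\Lambda_m}$, and put $g:=\sum_{m\le n_0}f_m$. Sign changes of the first $n_0$ blocks are finitely many linear maps on a finite-dimensional space. Hence there is a constant $C'$ such that $\norm{\sum_{m\le n_0}\epsilon_mf_m}_q\le C'\norm g_q$. Combining this with \eqref{eq_projection} and Proposition \ref{prop_unconditional}, we find a constant $C''$ such that
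\[
\Big\lVert\sum_m\epsilon_mf_m\Big\rVert_q\le C''\norm f_q\quad\text{for all signs }\epsilon_m.
\]
Applied to the polynomials $\epsilon_mf_m$, the same estimate gives the reverse inequality. We average the $q$th powers over all choices of signs and use Khintchine's inequality. This proves \ref{main_lp}.
\end{proof}

\section{Related completeness problems}\label{sec_related}

\subsection{Spectral subspaces on Euclidean spaces}
We use the normalization $\widehat f(\xi)=\int f(x)e^{-2\pi ix\cdot\xi}\dx$ and write $\T^d=\R^d/\Z^d$. Theorem \ref{thm_euclid} follows from Theorem \ref{thm_main} for $G=\T^d$ and the next lemma.

\begin{lemma}[Periodization]
Let $p\in(0,1)$ and $\Lambda\subseteq\Z^d$, and put $\Omega:=\Lambda+(-1,1)^d$. Then $L^p_\Omega(\R^d)=L^p(\R^d)$ if and only if $L^p_\Lambda(\T^d)=L^p(\T^d)$.
\end{lemma}

\begin{proof}
By the $p$-triangle inequality, the periodization $\Pi f:=\sum_{k\in\Z^d}f(\cdot+k)$ is a contraction from $L^p(\R^d)$ onto $L^p(\T^d)$. If $f$ is also integrable, then the Fourier coefficients of $\Pi f$ are the numbers $\widehat f(k)$. Since $\Omega\cap\Z^d=\Lambda$, it follows that $\Pi$ maps $L^p_\Omega(\R^d)$ into $L^p_\Lambda(\T^d)$. This proves one implication.

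Conversely, suppose that $L^p_\Lambda(\T^d)=L^p(\T^d)$. Let $\psi$ be a Schwartz function whose Fourier transform has compact support in $(-1,1)^d$. The function $\sum_k\abs{\psi(\cdot+k)}^p$ is bounded, so multiplication by $\psi$ is continuous from $L^p(\T^d)$ to $L^p(\R^d)$. It maps $\cp_\Lambda$ into $L^p_\Omega(\R^d)$. Hence $\psi e_k\in L^p_\Omega(\R^d)$ for every $k\in\Z^d$. By a smooth partition of unity on the Fourier side, every Schwartz function with compactly supported Fourier transform is a finite sum of functions of this form. Such Schwartz functions are dense in $L^p(\R^d)$.
\end{proof}

\subsection{Multiplicative completion}
Theorem \ref{thm_multiplier} follows from Theorem \ref{thm_main} and the next lemma. The lemma is an elementary change of density, of the kind used in Maurey's factorization theory \cite{maurey1974}.

\begin{lemma}[Change of density]
Let $\Lambda\subseteq\Gamma$, let $p\in(0,1)$, and let $\frac1p=\frac12+\frac1r$. Then $L^p_\Lambda(G)=L^p(G)$ if and only if $\Lambda$ is completed by some $w$ with $1/w\in L^r(G)$.
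\end{lemma}

\begin{proof}
Suppose that such a $w$ exists. For $\gamma\in\Gamma$ and $f\in\cp_\Lambda$, H\"older's inequality gives
\[
\norm{e_\gamma-f}_p\le\norm{we_\gamma-wf}_2\,\norm{1/w}_r.
\]
The right-hand side can be made arbitrarily small. Hence $L^p_\Lambda(G)$ contains every character and is equal to $L^p(G)$.

Conversely, suppose that $L^p_\Lambda(G)=L^p(G)$. Let $\gamma_1,\gamma_2,\ldots$ list each element of $\Gamma$ infinitely often. Choose $f_m\in\cp_\Lambda$ so that $h_m:=e_{\gamma_m}-f_m$ satisfies $\norm{h_m}_p^p\le2^{-m}$. Put
\[
W:=1+\sum_m\abs{h_m}^p\in L^1(G),\qquad w:=W^{-1/r}.
\]
Then $0<w\le1$ almost everywhere, and $1/w\in L^r(G)$. Since $\frac2r=\frac{2-p}{p}$ and $\abs{h_m}^p\le W$, we have $w^2\abs{h_m}^2\le\abs{h_m}^p$. Therefore $\norm{wh_m}_2\to0$. Thus the closed span in $L^2(G)$ of the functions $we_\gamma$, $\gamma\in\Lambda$, contains $we_\gamma$ for every $\gamma\in\Gamma$. If $g\in L^2(G)$ is orthogonal to this span, then all the Fourier coefficients of $wg$ vanish, and so $g=0$.
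\end{proof}

\begin{thebibliography}{99}

\bibitem{aleksandrov2007}
A.~B. Aleksandrov.
\newblock Spectral subspaces of $L^p$ for $p<1$.
\newblock {\em Algebra i Analiz}, 19(3):1--75, 2007.
\newblock English translation in {\em St. Petersburg Math. J.}, 19(3), 2008.

\bibitem{boas1948}
R.~P. Boas, Jr. and H.~Pollard.
\newblock The multiplicative completion of sets of functions.
\newblock {\em Bull. Amer. Math. Soc.}, 54:518--522, 1948.

\bibitem{bourgain1989}
J.~Bourgain.
\newblock Bounded orthogonal systems and the $\Lambda(p)$-set problem.
\newblock {\em Acta Math.}, 162:227--245, 1989.

\bibitem{day1940}
M.~M. Day.
\newblock The spaces $L^p$ with $0<p<1$.
\newblock {\em Bull. Amer. Math. Soc.}, 46:816--823, 1940.

\bibitem{deleeuw1976}
K.~de~Leeuw.
\newblock The failure of spectral analysis in $L^p$ for $0<p<1$.
\newblock {\em Bull. Amer. Math. Soc.}, 82:111--114, 1976.

\bibitem{johnson1989}
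W.~B. Johnson and G.~Schechtman.
\newblock Sums of independent random variables in rearrangement invariant function spaces.
\newblock {\em Ann. Probab.}, 17(2):789--808, 1989.

\bibitem{kolomoitsev2009}
Yu.~S. Kolomoitsev.
\newblock On approximation of functions by trigonometric polynomials with incomplete spectrum in $L_p$, $0<p<1$.
\newblock {\em Zap. Nauchn. Sem. POMI}, 366:67--83, 2009.
\newblock English translation in {\em J. Math. Sci. (N.Y.)}, 165(4):463--472, 2010.

\bibitem{kozma2001}
G.~Kozma and A.~Olevski\u{\i}.
\newblock Menshov representation spectra.
\newblock {\em J. Anal. Math.}, 84:361--393, 2001.
\newblock arXiv:math/0510616.

\bibitem{maurey1974}
B.~Maurey.
\newblock Th\'eor\`emes de factorisation pour les op\'erateurs lin\'eaires \`a valeurs dans les espaces $L^p$.
\newblock {\em Ast\'erisque}, 11, 1974.

\bibitem{price1965}
J.~J. Price and R.~E. Zink.
\newblock On sets of functions that can be multiplicatively completed.
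\newblock {\em Ann. of Math. (2)}, 82:139--145, 1965.

\bibitem{shapiro1978}
J.~H. Shapiro.
\newblock Subspaces of $L^p(G)$ spanned by characters: $0<p<1$.
\newblock {\em Israel J. Math.}, 29:248--264, 1978.

\end{thebibliography}

\end{document}
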